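\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\odd}{\operatorname{odd}}

\title{Self-avoiding Euler tours and exact decompositions into long paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
Call a trail $\ell$-self-avoiding if any $\ell$ or fewer consecutive edges of it
form a path. We prove that there is an absolute constant $C$ such that every
connected graph $G$ with $\delta(G)\ge C(\ell+\log\Delta(G))$ decomposes into
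exactly $\max\{1,\odd(G)/2\}$ trails that are $\ell$-self-avoiding. In
particular, the conjecture of Graham and H\"aggkvist on decomposing regular graphs
holds for paths up to a constant factor in their length. Under the same degree
condition, we show that a $40$-edge-connected graph whose size is divisible by
$\ell$ decomposes into paths of length $\ell$. The linear dependence on $\ell$
is best possible. The proof combines Lov\'asz's path decomposition theorem with a
packing of long paths obtained from Haxell's theorem on independent transversals.
\end{abstract}

\section{Introduction}

Two questions have guided the study of path decompositions from its beginning:
how few paths are needed to cover the edges of a graph exactly once, and how long
all of these paths can be made.

A \emph{decomposition} of a graph $G$ is a partition of its edge set into
subgraphs. Write $\odd(G)$ for the number of vertices of odd degree. By Euler's
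theorem, a connected graph with an edge decomposes into $\max\{1,\odd(G)/2\}$
trails, and no smaller number suffices. The difficulty with paths is to stop
these trails from repeating vertices. Lov\'asz~\cite{Lovasz} showed that this is
possible when all degrees are odd, in work motivated by Gallai's conjecture that
$\lceil n/2\rceil$ paths suffice for every connected graph on $n$ vertices.
Lin and Yang~\cite{LY} recently proved a conjecture of Glock, K\"uhn and
Osthus~\cite{GKO} by showing that it is also possible, with high probability, in
$G(n,p)$ when $\log n/n\ll p\ll1$. They pair the edges at each vertex at random
and apply the local lemma. This requires nearly equal degrees, small codegrees, a
spectral gap and many odd vertices.

Our starting point is the question of what survives in an arbitrary graph. Say
that a trail is \emph{$\ell$-self-avoiding} if any $\ell$ or fewer consecutive
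edges of it form a path; a closed trail is read cyclically. Complete graphs show
that one cannot guarantee more than $\ell=\delta(G)$. The question is whether
$\ell$ can be proportional to the degree. It is closely tied to decompositions
into paths of a prescribed length, since an $\ell$-self-avoiding Euler tour can
be cut into paths of any lengths up to $\ell$.

For regular graphs, such decompositions have been studied since a question of
Kotzig from 1957; see~\cite{MMPS}. The following is the path case of a
conjecture on trees.

\begin{conjecture}[Graham and H\"aggkvist~\cite{Haggkvist}]\label{conj:GH}
Every $2m$-regular graph decomposes into paths of length $m$.
\end{conjecture}

Kouider and Lonc~\cite{KL} proved this for graphs of girth at least $(m+3)/2$,
and Botler and Talon~\cite{BT} proved it for $m=4$. Montgomery, M\"uyesser,
Pokrovskiy and Sudakov~\cite{MMPS} showed that almost all edges of a $d$-regular
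graph can be covered by edge-disjoint paths of length $(1-o(1))d$. Their theorem
leaves a small proportion of the edges uncovered.

Exact decompositions are known when the degree is sufficiently large in terms of
the length. Bar\'at and Thomassen~\cite{BaratThomassen} conjectured that a graph
of sufficiently high edge-connectivity decomposes into copies of any given tree
whose size divides its own. This was proved for paths by Botler, Mota, Oshiro
and Wakabayashi~\cite{BMOW}, and for all trees by Bensmail, Harutyunyan, Le,
Merker and Thomass\'e~\cite{BHLMT}. Bensmail, Harutyunyan, Le and
Thomass\'e~\cite{BHLT} showed that, for paths, edge-connectivity $24$ suffices
together with large minimum degree. Klimo\v{s}ov\'a and Thomass\'e~\cite{KT}
reduced $24$ to $3$. Building on~\cite{BHLT}, Le~\cite{Le} proved the conjecture
of H\"aggkvist and Kriesell that every Eulerian graph whose minimum degree is
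sufficiently large in terms of $\ell$ has an $\ell$-self-avoiding Euler tour. To
our knowledge, a degree bound linear in $\ell$ was not known in any of these
results, even for regular graphs.

We obtain such a bound.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every integer
$\ell\ge1$. Every connected graph $G$ with
\[
 \delta(G)\ge C(\ell+\log\Delta(G))
\]
decomposes into exactly $\max\{1,\odd(G)/2\}$ trails that are
$\ell$-self-avoiding. If all degrees are even, then $G$ has an
$\ell$-self-avoiding Euler tour.
\end{theorem}

For regular graphs the logarithmic term is absorbed by the constant, and we get
Conjecture~\ref{conj:GH} up to a constant factor.

\begin{corollary}\label{cor:regular}
There is an absolute constant $c>0$ with the following property. If $G$ is a
connected $2m$-regular graph and $\ell_1,\ldots,\ell_t\le cm$ are positive integers
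with sum $|E(G)|$, then $G$ decomposes into paths of lengths $\ell_1,\ldots,\ell_t$.
In particular, every $2m$-regular graph decomposes into paths of length $\ell$
whenever $\ell\le cm$ and $\ell$ divides $m$.
\end{corollary}

Our second theorem allows odd degrees. It is a quantitative form of the
Bar\'at--Thomassen conjecture for paths.

\begin{theorem}\label{thm:BT}
There is an absolute constant $C$ such that the following holds for every integer
$\ell\ge1$. Every $40$-edge-connected graph $G$ with
$\delta(G)\ge C(\ell+\log\Delta(G))$ decomposes into paths of length $\ell$ and
at most one shorter path.
\end{theorem}

The degree condition in both theorems is optimal up to the value of $C$ whenever
$\log\Delta(G)=O(\ell)$. In the range of~\cite{LY}, Theorem~\ref{thm:BT} applies
with high probability to $G(n,p)$ for all $\ell$ up to a constant multiple of $np$.

These results do not settle Conjecture~\ref{conj:GH} itself, or Gallai's
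conjecture. Our proofs give $C=10^{20}$, which we have not tried to optimize.
Also, because of the term $\log\Delta(G)$, they do not contain the results
of~\cite{BHLT,KT,Le} for graphs of arbitrarily large maximum degree. This term
is needed only for Lemma~\ref{lem:zones}.

The proof has two parts. We divide the vertices into a bounded number of zones.
A key lemma gives every vertex a supply of long paths, called arms, each running
inside a single zone. We then split the remaining edges according to the zones
of their ends and decompose each class by Lov\'asz's theorem. The resulting paths
are uncontrolled, but each meets few zones, and few of them end at any vertex.
They can therefore be separated from one another by arms. Regarding a path
decomposition as a multigraph, and seeking an Euler tour of it with restricted
transitions, is an idea from~\cite{BHLT}. So is the use of paths of length one or
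two to keep this multigraph connected. Lov\'asz's theorem has been used to spread
out the ends of paths in work on the Erd\H{o}s--Gallai conjecture~\cite{BM,CFS}.

Section~\ref{sec:prelim} states the tools we need. The key lemma is proved in
Section~\ref{sec:arms}, and the theorems are deduced from it in
Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, while multigraphs may have loops and parallel edges.
A \emph{trail} is a walk that repeats no edge, and a \emph{path} is a walk that
repeats no vertex. The length of either is its number of edges. An \emph{Euler
tour} is a closed trail that uses every edge. A multigraph is \emph{even} if all
its degrees are even; every edge cut of such a multigraph has even size. We write
$N_H(v)$ and $d_H(v)$ for the neighborhood and degree of $v$ in $H$, and
$\delta(H)$ and $\Delta(H)$ for the minimum and maximum degrees. For
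$U\subseteq V(H)$ we put $d_H(v,U)=|N_H(v)\cap U|$. Logarithms are natural.

The first lemma is a well-known consequence of Lov\'asz's theorem; see
also~\cite{BM}.

\begin{lemma}[Lov\'asz~\cite{Lovasz}]\label{lem:lovasz}
Every graph has a decomposition into paths such that each vertex is an end of at
most two of them.
\end{lemma}
\begin{proof}
Lov\'asz proved that a graph with all degrees odd has a path decomposition in
which each vertex is an end of exactly one path. Attach a pendant edge to every
vertex of even degree and apply this theorem. Then delete the pendant edges and
discard the paths that have no edges left.
\end{proof}

Haxell~\cite{Haxell} proved that if the vertices of a graph of maximum degree at
most $D$ are partitioned into nonempty classes of size at least $2D$, then some
independent set contains a vertex from every class. We use this in a weighted
form.

\begin{lemma}\label{lem:haxell}
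Let $S_1,\ldots,S_N$ be random subsets of a finite set $R$, each taking its values
with rational probabilities. Define the \emph{load} of $r\in R$ to be
$\lambda(r)=\sum_i\Pr(r\in S_i)$. Suppose that $\sum_{r\in S}\lambda(r)\le1/2$
whenever $S$ is a possible value of some $S_i$. Then one can select a possible
value of each $S_i$ so that the selected sets are pairwise disjoint.
\end{lemma}
\begin{proof}
Let $n$ be a common denominator of all the probabilities. For each $i$, create a
class of $n$ vertices, exactly $n\Pr(S_i=S)$ of which carry the label $S$. Join two
vertices in different classes if their labels intersect. A vertex with label $S$
has degree at most $n\sum_{r\in S}\lambda(r)\le n/2$, so Haxell's theorem applies.
\end{proof}

Each edge of a multigraph consists of two \emph{half-edges}, one at each end.

\begin{lemma}[Kotzig~\cite{Kotzig}; see also~\cite{Fleischner}]\label{lem:kotzig}
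Let $M$ be a connected even multigraph whose half-edges are colored. Suppose that,
at each vertex, no color appears on more than half of the half-edges. Then $M$ has
an Euler tour that always enters and leaves a vertex through half-edges of
different colors.
\end{lemma}

The next lemma is used only for Theorem~\ref{thm:BT}.

\begin{lemma}\label{lem:tree}
If $F$ is the union of two edge-disjoint spanning trees, then $F$ has a spanning
tree $T$ with $d_T(v)\le d_F(v)/2+2$ for every $v$.
\end{lemma}
\begin{proof}
Singh and Lau~\cite{SL} proved the following. If $b(v)$ are integers and some
convex combination of spanning trees has degree at most $b(v)$ at every $v$, then
some spanning tree has degree at most $b(v)+1$ at every $v$. Apply this to the
average of the two trees, with $b(v)=\lceil d_F(v)/2\rceil$.
\end{proof}

For the rest of the paper we fix
\[
 q=2^{15},\qquad C_0=6000q^3.
\]

\begin{lemma}\label{lem:zones}
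If $\delta(H)\ge100q\log(q\Delta(H))$, then $V(H)$ has a partition
$V_1,\ldots,V_q$ such that
\begin{equation}\label{eq:zones}
 \frac{d_H(v)}{2q}\le d_H(v,V_k)\le\frac{2d_H(v)}q
 \qquad\text{for all }v\text{ and }k.
\end{equation}
\end{lemma}
\begin{proof}
Put $\Delta=\Delta(H)$, and place the vertices in the $q$ parts uniformly and
independently. By the Chernoff bound~\cite[Appendix~A]{AS}, the probability
that~\eqref{eq:zones} fails at $v$ for some $k$ is at most
$2q\exp(-d_H(v)/(12q))\le2q(q\Delta)^{-8}$. This event depends only on the
positions of the neighbors of $v$, so it is mutually independent of all but at most
$\Delta^2$ of the other events. Since $e\cdot2q(q\Delta)^{-8}(\Delta^2+1)<1$, the
Lov\'asz local lemma~\cite[Chapter~5]{AS} gives the partition.
\end{proof}

\section{Packing arms}\label{sec:arms}

Let $V_1,\ldots,V_q$ be a partition of the vertices of a graph. We call its parts
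\emph{zones}. Given $\ell$, a \emph{$k$-arm} is a path with at least $\ell$ internal
vertices, such that all its internal vertices lie in $V_k$ and neither of its ends
does. One end is designated as its \emph{start} and the other as its
\emph{finish}.

We need arms at every vertex, and together they will use a constant proportion of
the edges. Independent random paths would share too many edges for this purpose.
Instead we first fix a maximal packing of long paths in each zone. The edges
outside the packing form a degenerate graph, and we use them to lead each arm to
its own path of the packing.

\begin{lemma}[Key Lemma]\label{lem:arms}
Let $\ell\ge1$ and let $H$ be a graph with $\delta(H)\ge C_0(\ell+\log\Delta(H))$.
Then there are zones $V_1,\ldots,V_q$, integers $\mu(v)\ge3q$ for $v\in V(H)$, and
a family of edge-disjoint arms in $H$ such that, for every $k$ and every
$v\notin V_k$,

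\smallskip
{\rm(i)} exactly $\mu(v)$ of the $k$-arms start at $v$;

{\rm(ii)} at most $2^{13}\mu(v)$ of the $k$-arms finish at $v$.
\end{lemma}
\begin{proof}
Take the zones from Lemma~\ref{lem:zones}, and write $d(v)=d_H(v)$ and
$d_k(v)=d_H(v,V_k)$. Put
\[
 s=2000q^2\ell,\qquad
 \mu(v)=\left\lceil\frac{d(v)}s\right\rceil,\qquad
 \varphi=\frac{8q^2}s=\frac1{250\ell}.
\]
Since $\delta(H)\ge3qs$, we have $3q\le\mu(v)\le2d(v)/s$. Also
$d_k(v)\ge16\ell$ for all $v$ and $k$, by~\eqref{eq:zones}.

For each $k$, let $\mathcal Q_k$ be a maximal family of edge-disjoint paths of
length $4\ell$ in $H[V_k]$. Let $U_k$ be the graph on $V_k$ formed by the remaining
edges of $H[V_k]$. It has no path of length $4\ell$, so each of its subgraphs has a
vertex of degree less than $4\ell$. Delete such vertices one at a time, and orient
every edge of $U_k$ towards the end that is deleted first. This orientation is
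acyclic, and all indegrees are less than $4\ell$.

For $a\in V_k$, call an edge of $H[V_k]$ incident with $a$ \emph{available at $a$}
unless it is an arc of $U_k$ directed into $a$. Thus an available edge is either an
arc of $U_k$ leaving $a$ or an edge of a path in $\mathcal Q_k$. At least
$d_k(a)-4\ell\ge d_k(a)/2$ edges are available at $a$.

For each $k$ and each $v\notin V_k$, create $\mu(v)$ \emph{requests} of type
$(v,k)$. Each such request generates a random arm as follows, all choices being
uniform.
\begin{enumerate}
\item Choose $a_0\in N_H(v)\cap V_k$.
\item On arriving at $a_i$, choose an edge available at $a_i$. If it is an arc of
 $U_k$, let $a_{i+1}$ be its head and repeat. Otherwise stop, and let $Q$ be the
 path of $\mathcal Q_k$ containing this edge. The \emph{route} $a_0a_1\cdots a_t$
 obtained in this way is a directed path in $U_k$. Hence $t<4\ell$, and
 $a_t\in V(Q)$.
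\item Let $a_j$ be the first vertex of the route that lies on $Q$. In at least one
 direction, $Q$ continues from $a_j$ for $2\ell$ or more edges; fix such a direction
 by any rule. Choose $r\in\{\ell+1,\ldots,2\ell\}$, and let $b$ be the vertex reached
 after $r$ edges in this direction.
\item Choose $w\in N_H(b)\setminus(V_k\cup\{v\})$. By~\eqref{eq:zones}, there are at
 least $d(b)/2$ choices.
\item Choose $\sigma\in\{1,\ldots,2^{13}\mu(w)\}$.
\end{enumerate}
The arm goes from $v$ to $a_0$, follows the route to $a_j$, follows $Q$ to $b$, and
finishes at $w$. The choice of $a_j$ ensures that no vertex is repeated, so this is
a $k$-arm.

The \emph{resources} of the request are the edges $va_0$ and $bw$, all arcs of its
route, the path $Q$ regarded as a single object, and the triple $(w,k,\sigma)$.
Suppose that we can select one outcome for each request so that no resource is used
twice. Then the arms are edge-disjoint and satisfy (i). They satisfy (ii) because
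there are only $2^{13}\mu(w)$ triples with given $w$ and $k$. By
Lemma~\ref{lem:haxell}, it is therefore enough to show that the resources of any
one outcome have total load at most $1/2$.

Let $v\notin V_k$ and $a\in N_H(v)\cap V_k$. The expected number of requests of type
$(v,k)$ with $a_0=a$ is
\begin{equation}\label{eq:first}
 \frac{\mu(v)}{d_k(v)}\le\frac{2d(v)}s\cdot\frac{2q}{d(v)}=\frac{4q}s.
\end{equation}
Summing over $v$, the expected number of routes that begin at $a$ is at most
$4qd(a)/s\le\varphi d_k(a)$.

\begin{claim}\label{clm:route}
For every $a\in V_k$ and every edge available at $a$, the expected number of requests
that choose this edge at $a$ in Step~2 is at most $4\varphi$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:route}]
Since the orientation of $U_k$ is acyclic, we may assume inductively that the claim
holds at the tails of all arcs entering $a$. There are fewer than $4\ell$ such arcs.
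The expected number of routes that visit $a$ is therefore at most
\[
 \varphi d_k(a)+4\ell\cdot4\varphi\le2\varphi d_k(a).
\]
Each of them chooses uniformly among at least $d_k(a)/2$ available edges.
\end{proof}

By Claim~\ref{clm:route}, every arc of $U_k$ has load at most $4\varphi$. A path
$Q\in\mathcal Q_k$ has $4\ell$ edges, each available at both of its ends, so its load
is at most $32\ell\varphi$. It remains to treat the other two kinds of resource.

\begin{claim}\label{clm:finish}
Every edge joining two different zones has load at most $2056q/s$, and every triple
$(w,k,\sigma)$ has load at most $1/4$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:finish}]
Fix $b\in V_k$. Given its route and its path $Q$, a request reaches $b$ in Step~3 with
probability at most $1/\ell$, and only if $b\in V(Q)$. The vertex $b$ lies on at most
$d_k(b)$ paths of $\mathcal Q_k$. Hence the expected number of arms whose last internal
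vertex is $b$ is at most $32\varphi d_k(b)\le64\varphi d(b)/q$. For each neighbor
$w\notin V_k$ of $b$, the expected number of arms that finish by going from $b$ to $w$
is thus at most
\begin{equation}\label{eq:last}
 \frac{64\varphi d(b)}q\cdot\frac2{d(b)}=\frac{1024q}s.
\end{equation}
An edge between two zones can be a first edge or a last edge, in either direction.
By~\eqref{eq:first} and~\eqref{eq:last}, its load is at most $2(4q+1024q)/s$.

By~\eqref{eq:last} and~\eqref{eq:zones}, the expected number of $k$-arms that finish
at $w$ is at most
\[
 \frac{1024q}s\,d_k(w)\le\frac{2^{11}d(w)}s\le2^{11}\mu(w).
\]
Dividing by the number $2^{13}\mu(w)$ of values of $\sigma$ gives the second bound.
\end{proof}

An outcome uses two edges between zones, fewer than $4\ell$ arcs, one path $Q$ and one
triple. Their total load is at most
\[
 \frac{4112q}s+16\ell\varphi+32\ell\varphi+\frac14
 \le\frac1{1000}+\frac{48}{250}+\frac14<\frac12.
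\]
Lemma~\ref{lem:haxell} now completes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

Let $\mathcal T$ be a decomposition of a graph $G$ into trails, each with two specified
\emph{ends}. Define a multigraph $M(\mathcal T)$ on $V(G)$ by taking, for each trail,
one edge between its end vertices. The half-edges of $M(\mathcal T)$ correspond to the
ends of the trails. Every vertex has degrees of the same parity in $G$ and in
$M(\mathcal T)$. If two different trails have ends at the same vertex, then
\emph{joining} these ends means replacing the two trails by their concatenation there.
The following is a standard splitting-off fact; compare~\cite{Fleischner}.

\begin{lemma}\label{lem:join}
Suppose that $G$ is even and $M(\mathcal T)$ is connected. Let $h,h_1,h_2$ be three
distinct ends at a vertex $z$. Then, for some $i\in\{1,2\}$, the ends $h$ and $h_i$
belong to different trails, and joining them leaves the multigraph connected.
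\end{lemma}
\begin{proof}
Let $M$ be obtained by subdividing every edge of $M(\mathcal T)$ once. Then $M$ is
even, and $h,h_1,h_2$ become edges of $M$ at $z$. Form $M_i$ from $M$ by detaching $h$
and $h_i$ from $z$ and attaching them to a new vertex $z'$. If $M_i$ is connected,
then $h$ and $h_i$ belong to different trails and can be joined as required.

Suppose that neither $M_1$ nor $M_2$ is connected. Every component of $M_i$ contains
$z$ or $z'$, so these two vertices lie in different components. Let $S_i$ be the vertex
set of the component of $z'$, with $z'$ removed. In $M$, the edges leaving $S_i$ are
exactly $h$ and $h_i$. The other end of $h$ lies in $S_1\cap S_2$. The other end of
$h_1$ is not in $S_2$, since $h_1$ does not leave $S_2$. Similarly, the other end of
$h_2$ is not in $S_1$. Therefore $h$ is the only edge leaving $S_1\cap S_2$, which is
impossible in an even multigraph.
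\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\delta=\delta(G)$ and $\Delta=\Delta(G)$. We first assume that $G$ is even and
that $\delta\ge3C_0(\ell+\log\Delta)$.

Orient $G$ along an arbitrary Euler tour. The orientation is strongly connected, so it
contains a spanning tree $T$ whose arcs are directed away from a root. Each vertex $v$
has at most one entering arc and at most $d_G(v)/2$ leaving arcs in $T$. Hence
$H=G-E(T)$ has minimum degree at least $\delta/2-1\ge\delta/3$. Apply
Lemma~\ref{lem:arms} to $H$, obtaining zones, numbers $\mu(v)$ and arms.

For $1\le i\le j\le q$, consider the edges of $H$ that lie in no arm and have one end
in $V_i$ and the other in $V_j$. Decompose each of these graphs by
Lemma~\ref{lem:lovasz}. Each resulting path meets at most two zones. A vertex is
incident with edges of at most $q$ of the graphs, so it is an end of at most $2q$ of
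the paths. These paths, the arms and the single edges of $T$ form a decomposition of
$G$. Its multigraph contains $T$ and is therefore connected. We shall perform a
sequence of joins that preserves connectivity.

Suppose that some vertex $z$ has three edges to its children in $T$ that have not yet
been joined to anything. By Lemma~\ref{lem:join}, we can join two of them at $z$.
Repeat this for as long as possible. An edge of $T$ is joined only at its parent end,
so $T$ is now decomposed into paths of length one or two. Each vertex is an end of at
most three of them: one containing the edge to its parent, and at most two single edges
to its children.

Call these paths, and the paths obtained from Lemma~\ref{lem:lovasz}, \emph{ordinary}.
Each ordinary path meets at most three zones, and each vertex is an end of at most
$2q+3$ ordinary paths.

For every ordinary path $P$, with end vertices $x$ and $y$, choose distinct indices
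$k(P,x)$ and $k(P,y)$ whose zones are disjoint from $P$. Treat the ends of the ordinary
paths one at a time. We join the end of $P$ at $x$ to the start of a $k(P,x)$-arm at
$x$ whose start has not yet been used. There are at least $\mu(x)-(2q+2)\ge2$ such arms,
so Lemma~\ref{lem:join} lets us choose one that preserves connectivity.

Let $\mathcal T$ be the resulting decomposition. Each of its trails is either an arm,
or an ordinary path with an arm attached at each end. In particular, every half-edge of
$M(\mathcal T)$ is an end of an arm. Give it color $k$ if this arm is a $k$-arm. At a
vertex $v$, the number of half-edges is at least
\[
 (q-1)\mu(v)-(2q+3)\ge(q-2)\mu(v).
\]
By Lemma~\ref{lem:arms}, at most $(2^{13}+1)\mu(v)\le(q-2)\mu(v)/2$ of them have any
one color. Lemma~\ref{lem:kotzig} gives an Euler tour of $M(\mathcal T)$ in which the
color changes at every passage through a vertex. Replacing its edges by the
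corresponding trails gives an Euler tour $W$ of $G$.

\begin{claim}\label{clm:window}
The tour $W$ is $\ell$-self-avoiding.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:window}]
The cyclic sequence of vertices of $W$ alternates between interiors of arms and
\emph{gaps}. A gap is either an ordinary path, including its two end vertices, or a
single vertex at which two arms meet. In both cases, the interiors on the two sides of
the gap lie in different zones, and the gap is disjoint from both zones. For an ordinary
path this follows from the choice of $k(P,x)$ and $k(P,y)$. For a single vertex it
follows from the change of color and the definition of an arm. Thus a gap and its two
neighboring interiors together repeat no vertex.

Every interior has at least $\ell$ vertices, so $\ell+1$ consecutive vertices of $W$
cannot meet two gaps. They therefore lie within one gap and its two neighboring
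interiors, and so they are distinct.
\end{proof}

This proves the theorem for even graphs. Now suppose that $\odd(G)>0$ and
$\delta\ge6C_0(\ell+\log\Delta)$. Split the odd vertices into pairs. For each pair
$u,v$, take a new complete graph whose order is the odd number in $\{\delta+1,\delta+2\}$,
delete one of its edges $u'v'$, and add the edges $uu'$ and $vv'$. The resulting graph is
connected and even. It has minimum degree at least $\delta$ and maximum degree at most
$\Delta+1\le\Delta^2$, so it has an $\ell$-self-avoiding Euler tour. Each new piece is
attached by only two edges, and hence the tour traverses it in a single stretch.
Removing these $\odd(G)/2$ stretches leaves $\odd(G)/2$ trails, which are
$\ell$-self-avoiding and decompose $G$. Thus the theorem holds with $C=6C_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Let $C$ be as in Theorem~\ref{thm:main}. Choose $m_0$ so that $m\ge C\log(2m)$ for all
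$m\ge m_0$, and put $c=\min\{1/C,1/m_0\}$. If there is a positive integer at most $cm$,
then $m\ge m_0$, and Theorem~\ref{thm:main} applies with $\ell=\lfloor cm\rfloor$. Cut
the tour into consecutive pieces of the required lengths. For the last assertion, note
that the number of edges in each component is divisible by $m$.
\end{proof}

To prove Theorem~\ref{thm:BT}, we remove paths of length $\ell$ so that at most two odd
vertices remain. Each removed path will have two possible choices for its last edge,
and we use these choices to correct the parities.

\begin{proof}[Proof of Theorem~\ref{thm:BT}]
We take $C=60C_0$ and may assume that $\ell\ge2$. Let $G_0$ be a spanning bipartite
subgraph of $G$ with as many edges as possible, and let $X,Y$ be its parts. It contains
at least half of the edges of every cut of $G$, since otherwise exchanging the two parts
on one side of the cut would give more edges. Thus $G_0$ is $20$-edge-connected. By the
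theorem of Nash-Williams~\cite{NW} and Tutte~\cite{Tutte}, a $2k$-edge-connected graph
has $k$ edge-disjoint spanning trees, so $G_0$ has ten. Let $F$ be their union. Root
each of the ten trees, so that every edge of $F$ has a parent end and a child end. Each
vertex is the child end of at most ten edges.

Group the ten trees into pairs and apply Lemma~\ref{lem:tree} to each pair. We obtain
edge-disjoint spanning trees $T_1,\ldots,T_5\subseteq F$ with
\begin{equation}\label{eq:trees}
 \sum_{i=1}^5d_{T_i}(v)\le\frac{d_F(v)}2+10\qquad\text{for every }v.
\end{equation}
Recall that any set of vertices of even size in a connected multigraph is the set of odd
vertices of some subgraph. Choose a subgraph of $T_2$ with the same odd vertices as
$T_1$, and add it to $T_1$. This gives a connected even spanning subgraph
$R_X\subseteq T_1\cup T_2$. Define $R_Y\subseteq T_3\cup T_4$ in the same way.

Cut an Euler tour of $R_X$ into paths of length two with ends in $X$. Likewise, cut an
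Euler tour of $R_Y$ into paths of length two with ends in $Y$. Call all these paths
\emph{forks}, and call the middle vertex of a fork its \emph{center}. Regarded as edges
between their ends, the forks of $R_X$ form a connected multigraph on $X$, and those of
$R_Y$ form a connected multigraph on $Y$.

By~\eqref{eq:trees}, a vertex $z$ is the center of at most $d_F(z)/4+5$ forks. It is also
the parent end of at least $d_F(z)/2-20$ edges of $F$ that lie outside $T_1,\ldots,T_5$.
Assign distinct edges of this kind to as many as possible of the forks centered at $z$.
The number of forks at $z$ that receive no edge is at most
\[
 \frac{d_F(z)}4+5-\max\left\{0,\frac{d_F(z)}2-20\right\}\le15.
\]
The \emph{base} of a fork is the child end of its assigned edge if it has one, and its
center otherwise. Each vertex is the base of at most $25$ forks.

Delete $T_1,\ldots,T_5$ and all assigned edges from $G$. At a vertex $v$, the remaining
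degree is at least
\[
 d_G(v)-\left(\frac{d_F(v)}2+10\right)-\left(\frac{d_F(v)}4+5\right)-10
 \ge\frac{d_G(v)}4-25.
\]
Split the remaining graph into spanning subgraphs $H$ and $H'$ whose degrees differ by
at most two at each vertex. To do so, join a new vertex to the odd vertices and color the
edges alternately along an Euler tour of each component, starting at the new vertex in
the component that contains it. Both $H$ and $H'$ have minimum degree at least
$\delta(G)/10\ge6C_0(\ell+\log\Delta(G))$. Apply Lemma~\ref{lem:arms} to $H$.

Consider a fork $xzx'$ with base $y$. Choose a zone $V_k$ that contains none of
$x,z,x',y$, and give the fork its own $k$-arm starting at $y$. This is possible because
$\mu(y)\ge25$. Starting at $z$, traverse the assigned edge $zy$ if there is one, and
then follow the arm, stopping after $\ell-1$ edges in total. Call this path the
\emph{stem} of the fork. Its vertices lie in $\{z,y\}\cup V_k$. Moreover
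$y\notin\{x,x'\}$, since assigned edges lie outside $R_X\cup R_Y$. Hence adding either
$zx$ or $zx'$ to the stem gives a path of length $\ell$.

Make one of these two choices for every fork. The resulting paths are edge-disjoint; let
$G^*$ be obtained from $G$ by deleting their edges. Changing the choice for the fork
$xzx'$ changes the parity of the degree in $G^*$ at $x$ and $x'$, and nowhere else. The
forks of $R_X$ connect $X$, so by changing some of them we can arrange that at most one
vertex of $X$ is odd in $G^*$. We can then do the same for $Y$ using the forks of $R_Y$.

Now $\odd(G^*)\le2$. The graph $G^*$ contains $T_5$ and $H'$, so it is connected and has
minimum degree at least $6C_0(\ell+\log\Delta(G^*))$. By Theorem~\ref{thm:main}, its edges
form a single $\ell$-self-avoiding trail. Cut this trail into paths of length $\ell$ and
at most one shorter path. Together with the deleted paths, they decompose $G$.
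\end{proof}

\end{document}
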